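# A short proof of the orbit-counting and Mertens theorems for S-integer dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everest, Miles, Stevens and Ward proved analogues of the prime number theorem and of Mertens' theorem for connected $S$-integer systems with $S$ finite. We give short proofs of both at full strength. The main simplification is in the Mertens theorem. We expand the non-hyperbolic factor of the periodic point count in indicator functions of subgroups of $\mathbb Z$. The rational leading coefficient and the power-saving error term then both come from summing geometric progressions.

## 1. Introduction

### The theorems

A connected $S$-integer system with $S$ finite is given by the following data. Let $K$ be a number field and $S$ a finite set of finite places. Let $V$ consist of $S$ and the infinite places, and put
$$R_S=\{x\in K: |x|_w\le1\text{ for all }w\notin V\}.$$
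Let $\xi\in R_S$ be non-zero and not a root of unity. The system is the endomorphism $T$ of $X=\widehat{R_S}$ dual to multiplication by $\xi$.

Absolute values have the usual normalisation for the product formula. Thus $|\cdot|_w$ is the square of the modulus at a complex place, and $|n|_w=|n|_p^{[K_w:\mathbb Q_p]}$ for $n\in\mathbb Z$ and $w\mid p$.

Let $\operatorname{orb}(n)$ be the number of closed orbits of length $n$, and let $\lambda=e^{h(T)}$, where $h(T)$ is the topological entropy. Put
$$\Pi_T(N)=\frac{N}{\lambda^{N+1}}\sum_{n\le N}\operatorname{orb}(n),\qquad \mathcal M_T(N)=\sum_{n\le N}\frac{\operatorname{orb}(n)}{\lambda^n}.$$
Let $U=\{w\in V:|\xi|_w=1\}$, and define a compact group and an element of it by
$$X^*=\prod_{w\in U}\{x\in K_w:|x|_w=1\},\qquad a_T=(\xi)_{w\in U}.$$
Sequences $(N_j)$ below tend to infinity.

**Theorem A** ([EMSW, Theorem 1.1], with an error term). *There is a continuous function $\Phi:X^*\to(0,\infty)$ such that*
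$$\Pi_T(N)=\Phi(a_T^N)+O(1/N).$$
*Hence $\Pi_T$ is bounded, $\liminf\Pi_T(N)>0$, and $\Pi_T(N_j)$ converges whenever $a_T^{N_j}$ converges in $X^*$.*

**Theorem B** ([EMSW, Theorems 1.3 and 1.4]). *There are constants $k_T\in\mathbb Q$, $C_T\in\mathbb R$ and $\delta>0$ such that*
$$\mathcal M_T(N)=k_T\log N+C_T+O(N^{-\delta}).$$
*If $U$ contains no infinite place, in particular if $K=\mathbb Q$, one may take $\delta=1$.*

These are proved in Sections 2–4. Section 5 deduces the remaining theorem in the introduction of [EMSW], which concerns one example. Section 6, which the proofs do not use, examines the role of Baker's theorem.

### Previous work

For quasihyperbolic toral automorphisms, the orbit count is due to Waddington [W] and the Mertens theorem to Noorani [N]. Jaidee, Stevens and Ward [JSW] gave an elementary proof of the latter with error $O(1/N)$. There $U$ has no finite place.

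Theorem A has been extended by Byszewski and Cornelissen [BC] to abelian varieties, and by Byszewski, Cornelissen and Houben [BCH] to "finite-adelically distorted" systems. For that class, Cornelissen and Park [CP] prove $\mathcal M_T(N)=k\log N+o(\log N)$ with $k>0$.

The difficult case of Theorem B is the one in which $U$ has both finite and infinite places. The only proof I know of that case is in [EMSW, §§4–6]. It has two parts.

- The main term is found by induction on a set of primes, inclusion–exclusion, and a splitting over subsets of $S$.
- The oscillating terms are split along the level sets of $\prod_{w\in S}|\xi^n-1|_w$. One counts the residue classes in each level set, expands each class in characters, and sums the resulting logarithmic series. Two applications of Baker's bound, a tail estimate over $S$-units and an optimised truncation finish the proof.

### What is new

The contribution is the proof of Theorem B. Both parts above are replaced by one local identity, (5), and one divisor sum, (6). We use only subgroups of $\mathbb Z$, never their cosets, and we insert the weight $1/n$ only at the end. Each subgroup then contributes a geometric progression, whose error term is bounded *independently of the subgroup*. No induction, counting of classes, Fourier expansion on classes or truncation is needed.

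The argument also covers multiplicative relations among the conjugates of $\xi$ of modulus one. The last step of the arXiv version of [EMSW] takes these to be multiplicatively independent, which can fail (see the end of Section 4).

The proof of Theorem A streamlines the original one, which uses a truncated form of the series $\Phi$. Keeping the whole series lets continuity and compactness replace the explicit estimates. I claim no new idea there.

The individual tools are classical. Formula (4) is "lifting the exponent", also used in [EMSW]. The expansion at infinite places is as in [EMSW, JSW]. Formula (6) is the convolution method familiar from Wintner's mean value theorem. Related decompositions of $p$-adic factors occur in work on zeta functions [ESW, BMW, BCH].

### Results used

Theorems A and B use two outside results, both also used in [EMSW].

**Periodic points and entropy** [CEW]. The number $F(n)$ of points fixed by $T^n$, and the number $\lambda$, are given by
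$$F(n)=\prod_{w\in V}|\xi^n-1|_w,\qquad \lambda=\prod_{w\in V}\max(1,|\xi|_w)>1.\tag{1}$$

**Baker's inequality.** If $\beta\in\mathbb C$ is algebraic, has modulus one and is not a root of unity, then there are $A,B>0$ with
$$|\beta^q-1|\ge Aq^{-B}\qquad\text{for all integers }q\ge1.\tag{2}$$
This is [B, Theorem 3.1] applied to the non-zero linear forms $q\log\beta-2j\log(-1)$ with $|j|\le q$. We use it once.

We write $[m\mid n]$ for $1$ if $m$ divides $n$, and $0$ otherwise. Implied constants may depend on the system.

## 2. Reduction to a bounded sequence

For $n\in\mathbb Z$ put
$$D(n)=\prod_{w\in U}|\xi^n-1|_w,\qquad\text{so that}\quad 0\le D(n)\le4^{|U|}.$$
For $w\in V\setminus U$ we have $|\xi^n-1|_w=\max(1,|\xi|_w)^n\,|1-\eta^n|_w$, where $\eta=\xi^{\pm1}$ satisfies $|\eta|_w<1$. So (1) gives $F(n)=\lambda^n(D(n)+O(\rho^n))$ for some $0<\rho<1$.

A point fixed by $T^n$ either has least period $n$ or has least period at most $n/2$. Hence
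$$0\le F(n)-n\operatorname{orb}(n)\le\sum_{d\le n/2}F(d)=O(\lambda^{n/2}).$$
After increasing $\rho<1$ if necessary,
$$\frac{n\operatorname{orb}(n)}{\lambda^n}=D(n)+O(\rho^n).\tag{3}$$

## 3. Proof of Theorem A

For $x\in X^*$ define
$$\Phi(x)=\sum_{t\ge0}\lambda^{-t-1}\prod_{w\in U}|x_w-\xi^t|_w.$$
The series converges uniformly, so $\Phi$ is continuous. Since $\xi$ is not a root of unity, each factor $|x_w-\xi^t|_w$ vanishes for at most one $t$. Thus $\Phi(x)>0$. Also
$$\Phi(a_T^N)=\sum_{t\ge0}\lambda^{-t-1}D(N-t).$$

Writing $n=N-t$, we get from (3) that
$$\Pi_T(N)=\sum_{t=0}^{N-1}\lambda^{-t-1}\,\frac Nn\bigl(D(n)+O(\rho^n)\bigr).$$
Now $N/n=1+t/n\le t+1$ and $\rho^n=O(1/n)$, so
$$\frac Nn\bigl(D(n)+O(\rho^n)\bigr)-D(n)=O\Bigl(\frac{t+1}{n}\Bigr)=O\Bigl(\frac{(t+1)^2}{N}\Bigr).$$
The series $\sum_t(t+1)^2\lambda^{-t}$ converges, and the terms of $\Phi$ with $t\ge N$ contribute $O(\lambda^{-N})$. Therefore $\Pi_T(N)=\Phi(a_T^N)+O(1/N)$.

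The other assertions follow because $\Phi$ is continuous and positive on a compact space. ∎

## 4. Proof of Theorem B

Call a function on the positive integers a *weight* if it has the form
$$\chi(n)=\prod_{p\in P}|n|_p^{t_p},$$
where $P$ is a finite, possibly empty, set of primes and the $t_p$ are positive integers. Weights are completely multiplicative and take rational values.

**Lemma 1.** *On the positive integers, $D$ is a finite $\mathbb Q$-linear combination of functions*
$$n\longmapsto[m\mid n]\,\chi(n)\,\alpha^n,$$
*where $m\ge1$, $\chi$ is a weight, and $\alpha$ is algebraic of modulus one. If $U$ has no infinite place, only $\alpha=1$ is needed.*

*Proof.* A product of two such functions is again such a function, since $[m\mid n][m'\mid n]=[\operatorname{lcm}(m,m')\mid n]$. So it suffices to treat one factor $|\xi^n-1|_w$ with $w\in U$.

If $w$ is infinite, it is complex, because $\xi\ne\pm1$. Then $|\xi^n-1|_w=2-\alpha^n-\bar\alpha^{\,n}$, where $\alpha$ is the image of $\xi$ in $K_w=\mathbb C$.

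Suppose $w$ lies above the prime $p$. For $z\in K_w$ with $|z|_w<|p|_w$ and for $j\ge1$, we have
$$|(1+z)^j-1|_w=|j|_w|z|_w.\tag{4}$$
Indeed,
$$(1+z)^j-1=jz\Bigl(1+\sum_{i=2}^j\binom{j-1}{i-1}\frac{z^{i-1}}i\Bigr),$$
and $|z^{i-1}/i|_w<1$ because $\operatorname{ord}_p i\le i-1$.

Let $\mathfrak p$ be the maximal ideal at $w$ and $Q$ the size of the residue field. Let $m_k$ be the order of the unit $\xi$ modulo $\mathfrak p^k$, with $m_0=1$. Then $|\xi^n-1|_w\le Q^{-k}$ exactly when $m_k\mid n$. Fix $\ell$ with $Q^{-\ell}<|p|_w$ and put $m=m_\ell$. We claim that
$$|\xi^n-1|_w=\sum_{k=0}^{\ell-1}Q^{-k}\bigl([m_k\mid n]-[m_{k+1}\mid n]\bigr)+\frac{|\xi^m-1|_w}{|m|_w}\,[m\mid n]\,|n|_w.\tag{5}$$
If $m\nmid n$, the only non-zero term on the right is the one with $Q^{-k}=|\xi^n-1|_w$. If $m\mid n$, only the last term survives, and (5) is (4) with $z=\xi^m-1$ and $j=n/m$.

The coefficients in (5) are rational, and $n\mapsto|n|_w$ is a weight. ∎

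**Lemma 2.** *Let $\chi$ be a weight and let $\beta$ be algebraic of modulus one. There are $\kappa\in\mathbb Q$ and $0<\delta\le1$ such that*
$$\sum_{n\le x}\chi(n)\beta^n=\kappa x+O(x^{1-\delta})\qquad(x>0).$$
*If $\beta$ is a root of unity, one may take $\delta=1$.*

*Proof.* Write $\chi(n)=\sum_{q\mid n}c(q)$, where $c$ is the multiplicative function with $c(p^k)=\chi(p^k)-\chi(p^{k-1})$ for $k\ge1$. Explicitly, $c(p^k)=(1-p^{t_p})p^{-kt_p}$ for $p\in P$, and $c(p^k)=0$ for $p\notin P$. In particular $\sum_q|c(q)|=2^{|P|}$ is finite. Interchanging the sums gives
$$\sum_{n\le x}\chi(n)\beta^n=\sum_{q\ge1}c(q)\,G_q(x),\qquad G_q(x)=\sum_{1\le j\le x/q}\beta^{qj}.\tag{6}$$
It therefore suffices to estimate $G_q(x)$ uniformly in $q$.

*Suppose $\beta$ is not a root of unity.* Counting terms gives $|G_q(x)|\le x/q$. Summing the progression and using (2) gives $|G_q(x)|\le2/|\beta^q-1|\le2q^B/A$. Multiply the $B$-th power of the first bound by the second:
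$$|G_q(x)|^{B+1}\le\Bigl(\frac xq\Bigr)^B\cdot\frac{2q^B}A=\frac2A\,x^B.$$
The right side does not depend on $q$. So the lemma holds with $\kappa=0$ and $\delta=1/(B+1)$.

*Suppose $\beta$ has finite order $r$.* If $r\mid q$, then $G_q(x)=\lfloor x/q\rfloor$. Otherwise any $r$ consecutive terms sum to zero, so $|G_q(x)|\le r$. Thus (6) equals $\kappa x+O(1)$, where
$$\kappa=\sum_{q:\ r\mid q}\frac{c(q)}q=\prod_p\ \sum_{k\ge\operatorname{ord}_p r}\frac{c(p^k)}{p^k}.$$
For $p\notin P$ the factor is $0$ or $1$. For $p\in P$ its terms are rational, and those with $k\ge1$ form a geometric progression with ratio $p^{-t_p-1}$. Hence $\kappa\in\mathbb Q$. ∎

*Proof of Theorem B.* For each function in Lemma 1,
$$\sum_{n\le x}[m\mid n]\chi(n)\alpha^n=\chi(m)\sum_{j\le x/m}\chi(j)(\alpha^m)^j.$$
Apply Lemma 2 to these finitely many sums, and let $\delta$ be the least exponent obtained. We get $k_T\in\mathbb Q$ with
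$$\sum_{n\le x}D(n)=k_Tx+E(x),\qquad E(x)=O(x^{1-\delta})\quad(x\ge1).\tag{7}$$
If $U$ has no infinite place, then every $\alpha$ is $1$, so $\delta=1$. Partial summation gives
$$\sum_{n\le N}\frac{D(n)}n=k_T\log N+k_T+\frac{E(N)}N+\int_1^N\frac{E(x)}{x^2}\,dx.$$
Here $E(N)/N=O(N^{-\delta})$, and the integral is a constant plus $O(N^{-\delta})$. By (3), $\mathcal M_T(N)$ differs from the left side by a constant plus $O(\rho^N)$. ∎

**Two examples.** For $K=\mathbb Q$, $\xi=2$ and $S=\{3\}$ we have $D(n)=1-[2\mid n]+\frac13[2\mid n]\,|n|_3$. By Lemma 2, $|n|_3$ has mean $1-2\sum_{k\ge1}9^{-k}=\frac34$. So $k_T=\frac12+\frac16\cdot\frac34=\frac58$, as in [EMSW].

Roots of unity other than $1$ do occur in Lemma 1. Take $K=\mathbb Q(i,\sqrt5)$ and $\xi=(2+i)/\sqrt5$, with $S$ containing the places above $5$. The two infinite places give $\alpha=\xi$ and $\alpha=-\xi$, and the product of their factors contains the term $2(-1)^n$.

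## 5. The map dual to doubling on $\mathbb Z[1/3]$

Here, as in [EMSW], we also use Roth's theorem [R]: for real algebraic $\gamma$ and $\varepsilon>0$, only finitely many rationals $u/v$ with $v\ge1$ satisfy $0<|\gamma-u/v|<v^{-2-\varepsilon}$.

**Corollary** ([EMSW, Theorem 1.2]). *Let $K=\mathbb Q$, $\xi=2$ and $S=\{3\}$. Then $\Pi_T(N_j)$ converges if and only if $2^{N_j}$ converges in $\mathbb Z_3$. The sequence $\Pi_T(N)$ has uncountably many limit points, and its upper and lower limits are transcendental.*

*Proof.* Here $X^*=\mathbb Z_3^\times$ and $\Phi(x)=\sum_{t\ge0}2^{-t-1}|x-2^t|_3$. Since $2$ is a primitive root modulo every power of $3$, Theorem A shows that the set of limit points is $\Phi(\mathbb Z_3^\times)$.

Let $x,y\in\mathbb Z_3^\times$ with $|x-y|_3=3^{-k}$, and put $L=2\cdot3^k$. Write $x\equiv2^s$ and $y\equiv2^{s'}$ modulo $3^{k+1}$, with $0\le s,s'<L$. Then $s\ne s'$, say $s<s'$. By the ultrametric inequality, $|y-2^t|_3-|x-2^t|_3$ is

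- at least $\frac23\cdot3^{-k}$ if $t\equiv s\pmod L$;
- at least $-3^{-k}$ if $t\equiv s'\pmod L$;
- zero otherwise.

Therefore
$$\Phi(y)-\Phi(x)\ge\frac{3^{-k}}{1-2^{-L}}\Bigl(\frac23\,2^{-s-1}-2^{-s'-1}\Bigr)>0.$$
So $\Phi$ is injective, and hence a homeomorphism onto its image. This proves the equivalence and the uncountability.

The same inequality shows that $\Phi$ is least at $1$, whose exponent is always $0$, and greatest at $1/2$, whose exponent is always $L-1$. Shifting the series gives $\Phi(1/2)=2\Phi(1)$. From $|2^t-1|_3=1-2\sum_{k\ge0}3^{-k-1}[2\cdot3^k\mid t]$ we obtain
$$\Phi(1)=\frac12-\sum_{k\ge0}\frac1{q_k},\qquad q_k=3^{k+1}\bigl(4^{3^k}-1\bigr).$$
Now $q_k\mid q_{k+1}$ and $\log q_{k+1}/\log q_k\to3$. The partial sum of $\sum1/q_k$ up to index $k$ has denominator dividing $q_k$. Its remainder is positive, and is at most $2/q_{k+1}<q_k^{-5/2}$ for large $k$. By Roth's theorem $\Phi(1)$ is transcendental, and so is $2\Phi(1)$. ∎

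## 6. The role of Baker's inequality

**It affects only the rate.** The product formula gives the elementary bound $|\beta^q-1|\ge e^{-Cq}$ for some $C>0$. Use this in place of (2). Then $|G_q(x)|\le2\sqrt x$ for $q\le(\log x)/(2C)$, while $|G_q(x)|\le x/q$ for larger $q$. Since $\sum_q|c(q)|q^{1/2}<\infty$, the sum (6) is $O(x(\log x)^{-3/2})$ when $\beta$ is not a root of unity. So, with no transcendence theory, the same proof gives
$$\mathcal M_T(N)=k_T\log N+C_T+O\bigl((\log N)^{-1/2}\bigr),\qquad k_T\in\mathbb Q.$$

**A power saving forces an inequality of the same kind.** Take $K=\mathbb Q(i)$ and $\xi=(-3+4i)/5=e^{i\theta}$, and let $S$ consist of the places above $2$ and $5$. By (4),
$$D(n)=\tfrac18(1-\cos n\theta)\,|n|_2^2.$$
Suppose the conclusion of Theorem B holds with some $0<\delta<1$. We deduce that $|\xi^q-1|\gg q^{-3/\delta}$ for $q=2,4,8,\dots$.

Partial summation recovers (7). By Lemma 2 with $\beta=1$, the sum $\sum_{n\le x}|n|_2^2\cos n\theta$ is then a multiple of $x$ plus $O(x^{1-\delta})$. The multiple is zero by the preceding elementary estimate. Since $\sum_{n\le x}\cos n\theta$ is bounded,
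$$\sum_{|n|\le x}\bigl(1-|n|_2^2\bigr)\cos n\theta=O(1+x^{1-\delta}).$$
Insert $1-|n|_2^2=3\sum_{q=2,4,\dots}q^{-2}[q\mid n]$ and average over $x=0,\dots,N-1$, where $N$ is a power of $2$. This gives
$$\sum_{q=2,4,\dots}q^{-2}H_q(N)=O(N^{1-\delta}),\qquad H_q(N)=\sum_{|n|<N,\ q\mid n}\Bigl(1-\frac{|n|}N\Bigr)\cos n\theta.$$
Each $H_q(N)$ is non-negative, being a value of a Fejér kernel if $q\le N$ and equal to $1$ otherwise.

If $q\le N$ and $|\xi^q-1|\le1/(2N)$, then every cosine in $H_q(N)$ is at least $1/2$. In that case $H_q(N)\ge N/(2q)$, which forces $N^\delta=O(q^3)$. Let $N$ be the least power of $2$ exceeding a sufficiently large constant times $q^{3/\delta}$. Then $|\xi^q-1|>1/(2N)\gg q^{-3/\delta}$, as claimed.

## References

[B] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[BMW] J. Bell, R. Miles, T. Ward, Towards a Pólya–Carlson dichotomy for algebraic dynamics, *Indag. Math.* 25 (2014), 652–668.

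[BC] J. Byszewski, G. Cornelissen, Dynamics on abelian varieties in positive characteristic (with an appendix by R. Royals and T. Ward), *Algebra Number Theory* 12 (2018), 2185–2235.

[BCH] J. Byszewski, G. Cornelissen, M. Houben, *Dynamics of endomorphisms of algebraic groups*, arXiv:2209.00085.

[CEW] V. Chothi, G. Everest, T. Ward, $S$-integer dynamical systems: periodic points, *J. Reine Angew. Math.* 489 (1997), 99–132.

[CP] G. Cornelissen, S. W. Park, Orbit decomposition statistics for discrete dynamical systems: the Cesàro mean and a large deviation principle, arXiv:2605.24504.

[EMSW] G. Everest, R. Miles, S. Stevens, T. Ward, Orbit-counting in non-hyperbolic dynamical systems, *J. Reine Angew. Math.* 608 (2007), 155–182. Numbering follows arXiv:math/0511569.

[ESW] G. Everest, V. Stangoe, T. Ward, Orbit counting with an isometric direction, *Contemp. Math.* 385 (2005), 293–302.

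[JSW] S. Jaidee, S. Stevens, T. Ward, Mertens' theorem for toral automorphisms, *Proc. Amer. Math. Soc.* 139 (2011), 1819–1824.

[N] M. S. M. Noorani, Mertens theorem and closed orbits of ergodic toral automorphisms, *Bull. Malaysian Math. Soc.* (2) 22 (1999), 127–133.

[R] K. F. Roth, Rational approximations to algebraic numbers, *Mathematika* 2 (1955), 1–20.

[W] S. Waddington, The prime orbit theorem for quasihyperbolic toral automorphisms, *Monatsh. Math.* 112 (1991), 235–248.
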